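\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cs}{\C^*}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\trop}{\operatorname{Trop}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\qed}{$\blacksquare$}
\newcommand{\dia}{$\diamond$}
\newcommand{\pf}{\noindent{\bf Proof:} }

\title[Tropical Approximations of Singly Exponential Size]
{Tropical Approximations of Singly Exponential Size for Arbitrary Polynomial Systems}
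\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the logarithmic image of any semi-algebraic subset of $\R^n$,
defined by $s$ polynomials of degree at most $d$, lies within Hausdorff
distance $K$ of a union of at most $K$ convex polyhedra. Here
$K=(2snd)^{O(n)}$, independently of the coefficients. This gives a polyhedral
approximation to the real part of the zero set of any system of exponential
sums with integer frequencies, in any codimension. We deduce that tropical
varieties in residue characteristic $0$, and tropicalizations of semi-algebraic
sets, are unions of singly exponentially many polyhedra, each with singly
exponentially many facets. No such bound holds if the polyhedra must form a
complex.
\end{abstract}

\maketitle

\section{Introduction}
Our subject is the large-scale shape of the solution set of a system of
equations and inequalities. For $x\in(\Cs)^n$ let
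$\Log x:=(\log|x_1|,\ldots,\log|x_n|)$, and for $S\subseteq\C^n$ let $\Log S$
be the image of $S\cap(\Cs)^n$. When $V$ is the common zero set of some
polynomials, $\Log V$ is the {\em amoeba} of $V$. Equivalently, it is the real
part of the common zero set of the exponential sums obtained by substituting
$x_j=e^{z_j}$. Distances are Euclidean, {\em polyhedra} are closed and convex,
and $i:=\sqrt{-1}$.

The case of one equation is well understood. Erg\"ur, Paouris, and Rojas
\cite{epr} proved that the real part of the zero set of an exponential sum with
$t$ terms lies within Hausdorff distance $O(t^{3.5}/\delta)$ of an explicit
tropical hypersurface, where $\delta$ is the minimal spacing of the frequencies.
(See also \cite{aknr,forsgard}.) For a system one cannot simply intersect these
approximations, because terms cancel between equations. For instance,
$1+x_1+x_2$ and $1+x_1+2x_2$ have no common root in $(\Cs)^2$, although their
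tropical curves stay a bounded distance apart. Eliminating variables deals with
cancellation, but it produces polynomials of degree about $d^n$, which can have
$d^{\Omega(n^2)}$ terms.

We show that every system nevertheless has a polyhedral approximation whose size
and error are singly exponential.

\subsection{Polyhedral Approximation in Arbitrary Codimension}
Throughout, $K(s,n,d):=(2snd)^{cn}$, where $c$ is a sufficiently large absolute
constant.

\begin{thm}\label{thm:main}
Let $S\subseteq\R^n$ be defined by a Boolean combination of equations and
inequalities involving $s$ real polynomials of degree at most $d$, and let
$K:=K(s,n,d)$. Then there is a union $T$ of at most $K$ polyhedra, each of
dimension at most $\dim S$, such that:\\
\mbox{}\hspace{1cm}(1) Every point of $T$ is within distance $1$ of $\Log S$.\\
\mbox{}\hspace{1cm}(2) Every point of $\Log S$ is within distance $K$ of $T$.
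\end{thm}

\begin{cor}\label{cor:amoeba}
Let $V\subseteq(\Cs)^n$ be the common zero set of any number of complex
polynomials of degree at most $d$, and let $K:=K(1,n,d)$. Then there is a union
$T$ of at most $K$ polyhedra, each of dimension at most $\dim_\C V$, for which
Assertions (1) and (2) hold with $V$ in place of $S$.
\end{cor}

\noindent
We prove both results in Section \ref{sec:main}. No smoothness, transversality,
or genericity is assumed. For $d\geq n$, both bounds in Corollary
\ref{cor:amoeba} are polynomial in the B\'ezout number $d^n$. A system with
$d^n$ widely separated roots needs $d^n$ polyhedra.

Since the bounds do not involve the coefficients, they pass to tropical limits.
For a subset $S$ of $\mathbb{F}^n$, where $\mathbb{F}$ is a field with a
non-trivial real valuation, let $\trop(S)$ be the closure in $\R^n$ of
$\{-\val(x)\;|\;x\in S\cap(\mathbb{F}^*)^n\}$.

\begin{thm}\label{thm:trop}
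Suppose that one of the following holds:\\
(1) $\mathbb{F}$ is real closed, its valuation ring is convex, and $S$ is
defined over $\mathbb{F}$ as in Theorem \ref{thm:main}.\\
(2) $\mathbb{F}$ is algebraically closed of residue characteristic $0$, $S$ is
the common zero set of any number of polynomials of degree at most $d$, and
$s:=1$.\\
Then $\trop(S)$ is a union of at most $K(s,n,d)$ polyhedra, each defined by at
most $K(s,n,d)$ linear inequalities.
\end{thm}

\noindent
We prove Theorem \ref{thm:trop} in Section \ref{sec:trop}. It is essential that
our polyhedra may cross one another.

\begin{ex}\label{ex:grid}
Over the complex Puiseux series in $t$, let
$w:=\prod_{j=0}^{n-1}\bigl(1+(y_j-1)(t^{2^j}-1)\bigr)$ and consider the system
\[ \prod_{l=1}^n(x_l-w)=0,\qquad (y_j-1)(y_j-2)=0\quad(0\leq j<n). \]
It has $2n$ variables and, for $n\geq2$, degree $n^2$. Its tropical variety is
$G\times\{0\}$, where $G\subset\R^n$ is the grid of points having some
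coordinate in $\{0,-1,\ldots,1-2^n\}$. So it is a union of $n2^n$ polyhedra, but
every polyhedral complex supported on it has at least $2^{n^2}$ vertices. \dia
\end{ex}

That tropicalizations are polyhedral goes back to Bieri and Groves \cite{bg}
and, for semi-algebraic sets, to Alessandrini \cite{ale} (see also
\cite{ags,jsy,bt}). Joswig and Schr\"oter \cite{js} bounded the number of cells
of a tropical variety through a tropical basis, for which their degree bound is
doubly exponential. Tropical bases can also be built from projections \cite{ht}.
By Example \ref{ex:grid}, no method that counts the cells of a complex can give
Theorem \ref{thm:trop}. Singly exponential bounds are known for tropical
{\em pre}varieties \cite{gv}, which ignore cancellation between equations.

On the metric side, the spine of Passare and Rullg\aa rd \cite{pr} is defined
for hypersurfaces. Mikhalkin and Rau \cite{mr} placed the amoeba of any
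rational curve within a bounded distance of a tropical curve. The complex cells
of Binyamini and Novikov \cite{bn} give covers of size polynomial in $d$ for
fixed $n$, by a cylindrical construction. We know of no earlier bound that is
singly exponential in $n$, either in Theorem \ref{thm:main} or in Theorem
\ref{thm:trop}.

Our results have limits. Unlike a spine, $T$ need not be balanced. We bound the
number of facets singly exponentially only in Theorem \ref{thm:trop}, and we
give no algorithm for finding the polyhedra. We also do not know whether the
distance in Assertion (2) can be lowered to a constant.

\subsection{Real Frequencies and Newton Polytopes}
Let $S\subseteq\R^n_{>0}$ be as in Theorem \ref{thm:main}, and let $M$ be any
real $n\times m$ matrix. Then $Z:=\{z\in\R^m\;|\;e^{Mz}\in S\}$ is the real
solution set of a system of polynomials in $n$ exponentials with arbitrary real
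frequencies. Khovanskii's bound \cite{kho} on the number of connected components
of $Z$ contains the factor $2^{n(n-1)/2}$. This factor is not needed at large
scale.

\begin{cor}\label{cor:kho}
Let $K:=K(s,n,d)$, and let $Z'$ be the set of $z\in\R^m$ with $Mz$ within
distance $K+1$ of $\Log S$. Then there is a union $P$ of at most $K$ convex sets
with $Z\subseteq P\subseteq Z'$. In particular, $Z$ meets at most $K$ connected
components of $Z'$.
\end{cor}

\pf Pull back under $M$ the closed $K$-neighborhoods of the polyhedra from
Theorem \ref{thm:main}. \qed

\medskip
A second consequence concerns shadows of Newton polytopes \cite{hy}. A
polynomial computed in $L$ steps can have $2^{\Omega(L^2)}$ terms, but its Newton
polytope has far fewer edge directions.

\begin{cor}\label{cor:newton}
Suppose that $f\in\C[x_1,\ldots,x_n]\setminus\{0\}$ is computed by a
division-free straight-line program of length $L\geq n$, with arbitrary complex
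constants. Then the edges of its Newton polytope have at most $(2L)^{O(L)}$
directions. So every planar projection of this polytope has at most
$(2L)^{O(L)}$ vertices.
\end{cor}

\noindent
We prove Corollary \ref{cor:newton} in Section \ref{sub:newton}.

\subsection{Counting Laurent Expansions with One Betti Number}\label{sub:count}
The components of the complement of a hypersurface amoeba correspond to the
Laurent expansions of a rational function \cite{fpt}. Our polyhedra will
correspond to expansions of algebraic functions. We count these on the variety
itself, where the degrees are small, instead of in a projection.

Let $U\subseteq\C^N$ be a smooth algebraic set of pure dimension $k$. Let
$p=(y_1,\ldots,y_k):U\to(\Cs)^k$ be a regular map that is a local
biholomorphism, with fibers of cardinality at most $D$.

\begin{dfn}
A {\em sheet} over a non-empty open convex set $\Omega\subseteq\R^k$ is a
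holomorphic map $\sigma:\Omega+i\R^k\to U$ with
$p(\sigma(z))=(e^{z_1},\ldots,e^{z_k})$. \dia
\end{dfn}

Two sheets that agree at one point agree wherever both are defined. So a sheet
has at most $D$ distinct translates under $2\pi i\Z^k$, and it is therefore
periodic under $2\pi i\ell\Z^k$ for some positive integer $\ell\leq D$. Each
coordinate $\varphi$ of $\C^N$ thus has an absolutely convergent expansion
\[ \varphi(\sigma(z))=\sum_{m\in\ell^{-1}\Z^k}c_\sigma(\varphi,m)e^{m\cdot z}. \]
Put $c_\sigma(\varphi,m):=0$ for all other $m\in\Q^k$. The {\em type} of $\sigma$
is the family of absolute values $|c_\sigma(\varphi,m)|$.

Let $\Omega(\sigma)$ be the interior of the set of $u\in\R^k$ at which all $N$
series converge absolutely. It is convex by H\"older's Inequality, and it depends
only on the type. By the Identity Theorem the series define a sheet over
$\Omega(\sigma)$, and we always regard $\sigma$ as extended in this way. If a
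sheet over $\Omega'$ agrees with $\sigma$ at some point, then it has the same
expansions, so $\Omega'\subseteq\Omega(\sigma)$.

\begin{lemma}\label{lemma:count}
The number of types of sheets is at most $\dim H_k(U,\C)$.
\end{lemma}

\noindent
We prove this by showing that tori lying on sheets of different types are
homologically independent. For the complement of a hypersurface, such
independence is Conjecture 1 of \cite{lp}, where it is proved for plane curves
with amoebas of maximal area.

\medskip
\pf Let $\sigma_1,\ldots,\sigma_r$ have distinct types and a common period
lattice $2\pi iE\Z^k$, where $E$ is a positive integer. Pick
$u_a\in\Omega(\sigma_a)$ for each $a$. Let $\mathbb{T}$ be the disjoint union of
$r$ copies $\mathbb{T}_a$ of $(\R/2\pi E\Z)^k$, and map $\mathbb{T}_a$ to $U$ by
$\theta\mapsto\sigma_a(u_a+i\theta)$. Let $\cA\subseteq C(\mathbb{T})$ be the
uniform closure of the pullbacks of the regular functions on $U$. It is a closed
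algebra containing the constants and the $y_l^{\pm1}$.

We claim that $\cA$ contains every translate $\varphi(\,\cdot+\theta)$ of every
coordinate $\varphi$, where $\theta\in\R^k$ acts on all copies at once. Let
$\xi_l$ be the lift of $y_l\,\partial/\partial y_l$ to $U$. Since $p$ is \'etale,
$\xi_l$ preserves the regular functions. If a complex measure $\mu$ on
$\mathbb{T}$ annihilates $\cA$, then
$\Psi(\theta):=\int\varphi(\,\cdot+\theta)\,d\mu$ is real analytic on $\R^k$, and
\[ \partial^\beta\Psi(0)=i^{|\beta|}\int\xi^\beta\varphi\;d\mu=0
\qquad\text{for every multi-index }\beta. \]
So $\Psi\equiv0$, and the Hahn--Banach Theorem gives the claim.

Fix $m\in E^{-1}\Z^k$. Averaging the translates of $\varphi$ against
$e^{-im\cdot\theta}$ shows that $\cA$ contains the function equal to
$c_{\sigma_a}(\varphi,m)e^{m\cdot(u_a+i\theta)}$ on each $\mathbb{T}_a$. Raise
this function to the power $E$ and multiply by $y^{-Em}$. We find that $\cA$
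contains the locally constant function with values $c_{\sigma_a}(\varphi,m)^E$.
Since the types are distinct, these functions separate the copies
$\mathbb{T}_a$. So $\cA$ contains the indicator function of each copy.

Now suppose that $\sum_a\kappa_a[\mathbb{T}_a]=0$ in $H_k(U,\C)$. For regular
$f$, the form $f\,\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_k}{y_k}$ is closed.
Integrating it gives $\sum_a\kappa_a\int_{\mathbb{T}_a}f\,d\theta=0$. This
identity extends to all $f\in\cA$, and the indicator functions show that every
$\kappa_a$ vanishes. \qed

\section{Sheets are Nearly Affine and Exist at Most Places}\label{sec:sheets}
Let $[n]:=\{1,\ldots,n\}$. Fix $I\subseteq[n]$ with $k$ elements, and polynomials
$g_1,\ldots,g_{n-k}\in\C[x_1,\ldots,x_n]$ of degree at most $\delta$, where from
now on $\delta\geq1$ denotes a degree bound. If $k<n$, let $J$ be their Jacobian
determinant with respect to the variables outside $I$. If $k=n$, let $J$ be any
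polynomial of degree at most $\delta$. We apply Section \ref{sub:count} to
\begin{equation}\label{eq:U}
U:=\{(x,w)\in\C^{n+1}\;|\;g_1=\cdots=g_{n-k}=0,\ \ wJx_1\cdots x_n=1\},
\qquad p(x,w):=x_I.
\end{equation}
The last equation has degree at most $3n\delta$. Put $D:=3n\delta^{n+1}$. By
B\'ezout's Inequality, $U$ has degree at most $D$, and its intersection with any
affine subspace has at most $D$ isolated points.

Milnor \cite{milnor} proved that a real algebraic subset of $\R^N$ defined by
equations of degree at most $e$ has total Betti number at most $e(2e-1)^{N-1}$.
So Lemma \ref{lemma:count} gives
\begin{equation}\label{eq:types}
\#\{\text{types of sheets of }U\}\leq(6n\delta)^{2n+2}.
\end{equation}
We will twice use the elementary estimate
\begin{equation}\label{eq:geom}
\sum_{m\in\Z^k\setminus\{0\}}q^{|m|_1}=\left(\frac{1+q}{1-q}\right)^k-1\leq3kq
\qquad\text{for }0<q\leq\tfrac1{10n}.
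\end{equation}

A {\em cube of radius $r$} is a translate of $[-r,r]^k$. We say that $u$ has
{\em depth $r$} for $\sigma$ if the cube of radius $r$ centered at $u$ lies in
$\Omega(\sigma)$. Put $\Lambda:=1+D\log(100n^2D^2)$. The next lemma is a relative
of the monomialization lemma of \cite{bn}.

\begin{lemma}\label{lemma:flat}
Let $\sigma$ be a sheet for which some point has depth $\Lambda$. For each
$j\in[n]$ there are $b_j\in\Cs$ and $\nu_j\in\ell^{-1}\Z^k$, with
$|\nu_j|_\infty\leq2\pi D$, such that
\begin{equation}\label{eq:flat}
\left|\frac{x_j(\sigma(z))}{b_je^{\nu_j\cdot z}}-1\right|\leq\frac1{4n}
\qquad\text{whenever }\re z\text{ has depth }\Lambda.
\end{equation}
The affine map
$A_\sigma(u):=\bigl(\nu_j\cdot u+\log|c_\sigma(x_j,\nu_j)|\bigr)_{j\in[n]}$
depends only on the type of $\sigma$. It satisfies $A_\sigma(u)_I=u$, and
$|\Log x(\sigma(z))-A_\sigma(\re z)|\leq2/3$ for all such $z$.
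\end{lemma}

\pf Let $h$ be a holomorphic logarithm of $x_j\circ\sigma$. We first show that
$|\partial h/\partial z_l|\leq2\pi D$ whenever $\re z$ has depth $1$.

Restrict $h$ to the unit disk about $z$ in the $l$-th direction. If $h$ is not
constant there, then $e^h$ takes each value at most $D$ times. Indeed, the
corresponding points of $U$ are distinct, and they are isolated in a linear
section of $U$. On the other hand, Landau's constant is at least $1/2$
\cite{ahlfors}. This means that the image of our disk under $h$ contains disks
of every radius below $|\partial h/\partial z_l|/2$. A disk of radius greater
than $\pi D$ contains $D+1$ points congruent modulo $2\pi i$, so the bound
follows.

By periodicity,
$h(z)=\nu_j\cdot z+h_0+\sum_{m\neq0}h_me^{m\cdot z}$, with $\nu_j$ and all $m$ in
$\ell^{-1}\Z^k$. Taking Fourier coefficients of $\partial h/\partial z_l$ gives
$|\nu_j|_\infty\leq2\pi D$, and $|m_lh_m|e^{m\cdot v}\leq2\pi D$ at every point
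$v$ of depth $1$. A non-zero $m$ has some $|m_l|\geq1/D$. If $u$ has depth
$\Lambda$, we may take $v:=u+(\Lambda-1)\,\mathrm{sign}(m)$ and obtain
\[ |h_m|e^{m\cdot u}\leq2\pi D^2e^{-(\Lambda-1)|m|_1}. \]
By (\ref{eq:geom}) with $q=1/(100n^2D^2)$, these terms sum to less than $1/(5n)$.
So (\ref{eq:flat}) holds with $b_j:=e^{h_0}$.

Taking Fourier coefficients in (\ref{eq:flat}) shows that
$|c_\sigma(x_j,\nu_j)/b_j-1|\leq1/(4n)$. It also shows that $\nu_j$ is the unique
maximizer of $|c_\sigma(x_j,m)|e^{m\cdot u}$ at each $u$ of depth $\Lambda$. So
$A_\sigma$ depends only on the type. The error in each coordinate is at most
$\log\frac{4n+1}{4n-1}<\frac2{3n}$. For $j\in I$ the function $x_j\circ\sigma$ is
a single exponential with coefficient $1$, so $A_\sigma(u)_I=u$. \qed

\medskip
We next locate regions over which sheets exist. Let $\cN$ be the set of
$y\in(\Cs)^k$ that are limits of $p$ along sequences tending to infinity in $U$.
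Away from $\cN$ the map $p$ is proper, and thus a covering. So:

\begin{prop}\label{prop:lift}
Let $\Omega$ be open, convex, and disjoint from $\Log\cN$. For any
$z\in\Omega+i\R^k$ and any point of $p^{-1}(e^z)$, there is a sheet over $\Omega$
taking that value at $z$. \qed
\end{prop}

\begin{lemma}\label{lemma:deep}
There are finitely many polyhedra $E_\alpha\subseteq\R^k$ with the properties
below, where $E_\alpha(r)$ is the polyhedron of centers of the cubes of radius
$r$ contained in $E_\alpha$.\\
(1) The number of the $E_\alpha$, and of the inequalities defining them, is
bounded in terms of $n$ and $\delta$.\\
(2) $E_\alpha(\log(10n))$ is disjoint from $\Log\cN$.\\
(3) In any cube of radius $R$, the points lying in no $E_\alpha(r)$ have volume
at most $k2^k\cdot2nD\cdot r(2R)^{k-1}$.
\end{lemma}

\pf We may assume that $U\neq\emptyset$ and $k\geq1$, since otherwise the single
polyhedron $\R^k$ will do. Let $\varphi$ be one of the $n+1$ coordinates. The
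closure of the image of $(p,\varphi):U\to\C^{k+1}$ is a hypersurface of degree at
most $D$. Regard its equation as a polynomial in the last variable. Then
$\varphi$ is locally bounded over every $y$ at which the leading coefficient does
not vanish. So the product $\Delta=\sum_\alpha c_\alpha y^\alpha$ of these $n+1$
leading coefficients is a non-zero polynomial of degree at most $2nD$ that
vanishes on $\cN$.

For $c_\alpha\neq0$, let $E_\alpha$ be the region where
$|c_\alpha|e^{\alpha\cdot u}$ is maximal among all the terms. Assertion (1) is
clear. On $E_\alpha(r)$ we have
$|c_\beta|e^{\beta\cdot u}\leq e^{-r|\alpha-\beta|_1}|c_\alpha|e^{\alpha\cdot u}$
for all $\beta$. When $r=\log(10n)$, (\ref{eq:geom}) shows that the term of
exponent $\alpha$ outweighs the sum of all the others. This gives Assertion (2).

For almost every $u$, each vertex of the cube of radius $r$ about $u$ has a
unique dominant exponent. If these exponents all equal $\alpha$, then
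$u\in E_\alpha(r)$ by convexity. Otherwise the exponents differ at the two ends
of some edge of the cube, say in direction $l$, and then their $l$-th coordinates
differ. Along a line in direction $l$, the $l$-th coordinate of the dominant
exponent is a non-decreasing integer in $[0,2nD]$. So each of the $k2^{k-1}$
edges accounts for volume at most $2nD\cdot2r\cdot(2R)^{k-1}$. \qed

\section{The Proof of Our Main Bound: Theorem \ref{thm:main}}\label{sec:main}
We first treat compact domains bounded by a single hypersurface. The perturbation
and the use of critical points follow standard practice in real algebraic
geometry \cite{bpr}. The choice of $I$ below is in the spirit of Vitushkin's
variations \cite{yc}.

\subsection{Compact Domains}\label{sub:compact}
Let $F$ be a real polynomial of degree at most $\delta$, and let
$(\gamma,\lambda)\in\R\times\R^n$. For $I\subsetneq[n]$, let $j$ be the least
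index outside $I$, and define $U_I$ by (\ref{eq:U}) using the polynomials
\begin{equation}\label{eq:polar}
F-\gamma\qquad\text{and}\qquad
x_l\partial_lF-\lambda_lx_j\partial_jF\quad(l\notin I\cup\{j\}).
\end{equation}
For $I=[n]$, define $U_I$ by taking $J:=F-\gamma$.

Let $X\subset\R^n_{>0}$ be a compact union of connected components of
$\{F\geq\gamma\}$. Call a sheet $\sigma$ of some $U_I$ {\em real} if
$x(\sigma(u))\in X$ for all $u\in\Omega(\sigma)$. For each $I$, choose one real
sheet from each type that contains one, and call the chosen sheets {\em charts}.
By (\ref{eq:types}) there are at most $2^n(6n\delta)^{2n+2}$ charts.

The {\em core} $C(\sigma)$ of a chart is the convex set of points of depth
$\Lambda+1$. By Lemma \ref{lemma:flat}, the image of its closure under $A_\sigma$
lies within distance $2/3$ of $\Log X$. Put $r_1:=\log(10n)+\Lambda+2$.

\begin{prop}\label{prop:cover}
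There is a $K_1=(2n\delta)^{O(n)}$ such that the following holds for almost every
$(\gamma,\lambda)$. For all $a\in\Log X$ and $r\geq r_1$, there are a chart
$\sigma$ of some $U_I$, a polyhedron $E_\alpha$ given by Lemma \ref{lemma:deep}
for $U_I$, and a point $u\in E_\alpha(r)$ with
\[ E_\alpha(r_1)\subseteq C(\sigma)\qquad\text{and}\qquad
|A_\sigma(u)-a|\leq K_1r. \]
\end{prop}

\pf For $I\subsetneq[n]$, consider the maps
\[ \Phi_1:=(x_I,F)\qquad\text{and}\qquad
\Phi_2:=\left(x_I,F,
\left(\frac{x_l\partial_lF}{x_j\partial_jF}\right)_{l\notin I\cup\{j\}}\right), \]
defined on $\R^n_{>0}$ and on its subset $\{\partial_jF\neq0\}$ respectively.
Call $u\in\R^I$ {\em regular} if $(e^u,\gamma)$ is a regular value of $\Phi_1$
and $(e^u,\gamma,(\lambda_l)_{l\notin I\cup\{j\}})$ is a regular value of
$\Phi_2$. For $I=[n]$, call $u$ regular if $F(e^u)\neq\gamma$. By the theorems of
Sard and Fubini, almost every $(\gamma,\lambda)$ makes almost every $u$ regular,
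for every $I$. We give the one-point space $\R^\emptyset$ volume $1$. Fix such a
pair $(\gamma,\lambda)$.

Let $R:=2(8n^2)^n\cdot2nD\cdot r$, and let $B_k\subset\R^n$ be the cube of radius
$kR$ about $a$. For $\#I=k$, let $G_I$ be the projection of $B_k\cap\Log X$ to
$\R^I$. Choose $I$ of maximal cardinality $k$ subject to
$\vol G_I\geq(R/2n)^k$. Such an $I$ exists, because the empty set qualifies.

Let $H$ be the set of $u\in G_I$ over which some $G_{I\cup\{l\}}$, with
$l\notin I$, has a section of length at least $R$. By Fubini's Theorem and
maximality, $R\vol H<n(R/2n)^{k+1}$. Hence
\[ \vol(G_I\setminus H)>\tfrac12(R/2n)^k. \]
By our choice of $R$, the right-hand side exceeds
$k2^k\cdot2nD\cdot r(2kR)^{k-1}$ when $k\geq1$. So Lemma \ref{lemma:deep}(3)
yields a regular point $u\in G_I\setminus H$ lying in some $E_\alpha(r)$. For
$k=0$ this conclusion is immediate.

Let $Y$ be a connected component of $X\cap\{x_I=e^u\}$ for which $\Log Y$ meets
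$B_k$. Then $\Log Y\subseteq B_{k+1}$. Otherwise a path in $\Log Y$ would run from
$B_k$ to the boundary of $B_{k+1}$. Some coordinate outside $I$ would change by
at least $R$ along it, contradicting $u\notin H$.

We claim that $Y$ contains the $x$-part $x^*$ of a point of $U_I$. For $k=n$ this
is the regularity of $u$. For $k<n$, let $x^*$ maximize
$\log x_j+\sum_{l\notin I\cup\{j\}}\lambda_l\log x_l$ on the compact set $Y$.
This function has no critical point on $\{x_I=e^u\}$, so $F(x^*)=\gamma$. By
regularity for $\Phi_1$, Lagrange multipliers apply. They show that
$\partial_jF(x^*)\neq0$ and that the polynomials (\ref{eq:polar}) vanish at
$x^*$. At $x^*$, the determinant $J$ equals $\pm(x_j\partial_jF)^{n-k-1}$ times
the Jacobian of $\Phi_2$, which is non-zero by regularity. This proves the claim.

By Proposition \ref{prop:lift} and Lemma \ref{lemma:deep}(2), there is a sheet
$\sigma'$ over the interior of $E_\alpha(\log(10n))$ with $x(\sigma'(u))=x^*$.
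The map $z\mapsto\overline{\sigma'(\bar z)}$ is a sheet with the same value at
$u$, so it equals $\sigma'$. Thus $x\circ\sigma'$ maps $\Omega(\sigma')$ onto a
connected subset of $\R^n$ containing $x^*$. On this subset $F=\gamma$ if $k<n$,
and $F>\gamma$ if $k=n$. So the subset lies in $X$, and $\sigma'$ is real.

Let $\sigma$ be the chart of the same type as $\sigma'$. Then
$\Omega(\sigma)=\Omega(\sigma')$ and $A_\sigma=A_{\sigma'}$. The definition of
$r_1$ gives $E_\alpha(r_1)\subseteq C(\sigma)$. Finally,
$|A_\sigma(u)-a|\leq1+\sqrt n(n+1)R$ by Lemma \ref{lemma:flat}. \qed

\subsection{Arbitrary Semi-Algebraic Sets}\label{sub:limit}
We write $Y_q\to Y$ for Painlev\'e--Kuratowski convergence
\cite[Ch.\ 4]{rw}. This means that $Y$ is closed, each point of $Y$ is a limit of
points of the $Y_q$, and each compact set missing $Y$ misses $Y_q$ for large $q$.
Every sequence of subsets of $\R^n$ has a convergent subsequence, possibly with
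empty limit. Limits preserve finite unions, convexity, and bounds on Hausdorff
distance.

A limit $Y$ of polyhedra defined by boundedly many inequalities is again a
polyhedron. Indeed, for each large cube $B$, the set $Y\cap B$ is a limit of
polytopes with boundedly many vertices. So its number of facets is bounded
independently of $B$.

Our $s$ polynomials realize $(2sd)^{O(n)}$ sign conditions \cite[Ch.\ 7]{bpr},
and there are $2^n$ orthants. After splitting $S$ and changing signs, we may
therefore assume that
\begin{equation}\label{eq:basic}
S=\{x\in\R^n_{>0}\;|\;f_1=\cdots=f_m=0,\ f_{m+1}>0,\ldots,f_s>0\}.
\end{equation}
For an integer $q\geq2$ and $\eta>0$, let $F$ be the product of the polynomials
\[ \eta-\sum_{j\leq m}f_j^2,\qquad f_j-\tfrac1q\ \ (j>m),\qquad
x_l-\tfrac1q\ \ \text{and}\ \ q-x_l\ \ (l\in[n]). \]
It has degree at most $\delta:=2d+sd+2n$. Let $O$ be the open set where all these
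factors are positive.

By compactness, $\Log O$ lies within distance $1/q$ of $\Log S$ once $\eta$ is
small. For $\gamma>0$, the set $X_q:=O\cap\{F\geq\gamma\}$ is a compact union of
components of $\{F\geq\gamma\}$. Choose $(\gamma,\lambda)$ as in Proposition
\ref{prop:cover}, with $\gamma$ so small that $\Log O$ lies within distance $1/q$
of $\Log X_q$. Each point of $S$ lies in $O$ for large $q$, so
$\Log X_q\to\overline{\Log S}$.

For each chart $\sigma$ of $X_q$, take the closed convex hull of those
$E_\alpha(r_1)$ that lie in $C(\sigma)$, and let $P_\sigma$ be its image under
$A_\sigma$. By Lemma \ref{lemma:deep}(1), $P_\sigma$ is a polyhedron defined by
boundedly many inequalities. It lies within distance $2/3$ of $\Log X_q$. By
Proposition \ref{prop:cover}, every point of $\Log X_q$ is within distance
$K_1r_1$ of some $P_\sigma$.

Number the charts of each $X_q$. Pass to a subsequence along which their number
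is constant and each $P_\sigma$ converges, and let $T$ be the union of the limits.
The number of charts and the distance $K_1r_1$ are both $(2snd)^{O(n)}$. This
proves Assertions (1) and (2).

It remains to bound dimensions. Consider a non-empty limit polyhedron $P$. There
are finitely many possibilities for $I$, for $\ell$, and for the linear part
$\nu$ of $A_\sigma$, so we may assume that these do not depend on $q$. Then the
$A_\sigma$ converge to an affine map $A$ whose image contains $P$.

Choose $u$ with $A(u)\in P$. For large $q$, all points of
$\Omega:=u+(-\frac12,\frac12)^k$ have depth $\Lambda$. By (\ref{eq:flat}) and
Montel's Theorem, a subsequence of the maps $x\circ\sigma$ converges to a
periodic holomorphic map $\tau:\Omega+i\R^k\to(\Cs)^n$. This map satisfies
\begin{equation}\label{eq:tau}
\tau_I(z)=e^z,\qquad\tau(\Omega)\subseteq\overline S,\qquad
\log\tau_j(z)-\nu_j\cdot z\ \text{ is periodic for all }j.
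\end{equation}
So the projection of $\overline S$ to $\R^I$ has non-empty interior, and
$\dim P\leq k\leq\dim S$. \qed

\medskip\noindent
{\bf Note:} {\em Assertions (1) and (2) also hold for any coordinate projection
of $S$, with $2^nK$ polyhedra. Split $S$ according to which of the forgotten
coordinates vanish, apply Theorem \ref{thm:main} in each coordinate subspace, and
project the polyhedra. \dia}

\subsection{The Proof of Corollary \ref{cor:amoeba}}
Let $S$ be the set of $(r,a,b)\in\R^{3n}$ such that $r_j^2=a_j^2+b_j^2$ for all
$j$ and $a+ib$ satisfies the equations of $V$. Summing squares, we see that $S$
is the zero set of one polynomial of degree at most $4d$. The amoeba $\Log V$ is
the logarithmic image of the projection of $S$ to the coordinates $r$. So the
Note above gives everything but the dimension bound.

Let $(r,a,b)$ be the map $\tau$ of (\ref{eq:tau}) attached to one of our
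polyhedra, with the changes of sign undone and the vanishing coordinates
restored. Let $\nu_j$ be the slope belonging to $r_j$. The equations of $S$ hold
on $\Omega$, and therefore on $\Omega+i\R^k$. Put $x:=a+ib$ and
$\tilde x:=a-ib$. Then $x_j\tilde x_j=r_j^2\neq0$, so $x$ takes its values in
$V$.

We have $\log x_j(z)=\nu_j'\cdot z+(\text{periodic})$ for some rational vector
$\nu_j'$. Since $\tilde x_j(z)=\overline{x_j(\bar z)}$, the same vector works for
$\tilde x_j$. So $\nu_j'=\nu_j$. By Stokes' Theorem, the mean over the periods of
any minor of $(\partial\log x_j/\partial z_l)$ is the corresponding minor of the
matrix with rows $\nu_j$. Minors of order greater than $\dim_\C V$ vanish
identically. So this matrix has rank at most $\dim_\C V$, and its rank bounds the
dimension of the projected polyhedron. \qed

\section{Tropical Limits: The Proofs of Theorem \ref{thm:trop} and Corollary
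\ref{cor:newton}}\label{sec:trop}

\subsection{The Proof of Case (1) of Theorem \ref{thm:trop}}
As before, we may assume that $S$ has the form (\ref{eq:basic}). We first express
$\trop(S)$ as a limit of real logarithmic images, as in \cite{ale}.

Let $\mathbf{c}$ be the coefficient vector of the $f_j$. Rescale the valuation so
that some positive $t\in\mathbb{F}$ has $\val t=1$. For each box
$B=\prod_l[a_l,b_l]$ with rational corners, consider the assertion
\[ \text{some }x\in S\text{ satisfies }t^{-a_l}\leq x_l\leq t^{-b_l}
\text{ for all }l. \]
This is a first-order property of $(\mathbf{c},t)$. It holds if $\trop(S)$ meets
the interior of $B$, and it fails if $\trop(S)$ misses $B$.

Enumerate these assertions. By the Tarski--Seidenberg Principle, there are real
$(\mathbf{c}_q,t_q)$, with $0<t_q<1/q$, that agree with $(\mathbf{c},t)$ on the
first $q$ of them. Let $S_q\subseteq\R^n_{>0}$ be the corresponding real sets, and
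let $\rho_q:=\log(1/t_q)$. Then $\rho_q^{-1}\Log S_q\to\trop(S)$. Approximating
each $S_q$ closely enough as in Section \ref{sub:limit}, we obtain compact domains
$X_q$ that satisfy Proposition \ref{prop:cover} and have
$\rho_q^{-1}\Log X_q\to\trop(S)$.

Number the charts of each $X_q$ that have non-empty core, and pass to a
subsequence along which their number is constant. For each chart $\sigma$, we may
also assume that $I$ and the linear part of $A_\sigma$ are constant, that
$\rho_q^{-1}C(\sigma)\to C$, and that the maps
$u\mapsto\rho_q^{-1}A_\sigma(\rho_qu)$ either converge to an affine map $A$ or
tend to infinity. Discard the charts of the second kind. By Lemma
\ref{lemma:flat}, each remaining set $A(C)$ lies in $\trop(S)$.

Now apply Proposition \ref{prop:cover} with $r=\eps\rho_q$. It shows that every
point of $\trop(S)$ is within distance $K_1\eps$ of some $A(C)$ for which $C$
contains a cube of radius $\eps$. There are finitely many sets $A(C)$, and they
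are closed. Letting $\eps\to0$, we see that $\trop(S)$ is the union of those
$A(C)$ for which $C$ has non-empty interior in $\R^I$. It thus suffices to show
that each such $C$ is a polyhedron with $(2snd)^{O(n)}$ facets.

Let $\cN_q$ be the set $\cN$ for the variety $U_I$ attached to $X_q$. Passing to a
further subsequence, assume that $\rho_q^{-1}\Log\cN_q\to W$. We need three facts
about $W$.

\smallskip
(a) {\em $W$ is a union of $(2snd)^{O(n)}$ convex sets.} As $M\to\infty$,
\[ \Log p\bigl(\{\zeta\in U_I\;|\;|\zeta|\geq M\}\bigr)\to\Log\cN_q. \]
Each set on the left is the logarithmic image of a coordinate projection of a
semi-algebraic set in at most $3n+2$ variables, defined by two polynomials of
degree at most $6n\delta$. So the Note in Section \ref{sub:limit} applies to it,
with bounds independent of $M$ and $q$. Let $M\to\infty$, rescale by
$\rho_q^{-1}$, and let $q\to\infty$.

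\smallskip
(b) {\em $W$ has empty interior.} By Lemma \ref{lemma:deep}(3), there is a
constant $\kappa$, independent of $q$, such that every cube of radius $\kappa r$
meets some $E_\alpha(r)$. By Lemma \ref{lemma:deep}(2), it then contains the
center of a cube of radius $r-\log(10n)$ that misses $\Log\cN_q$. Take
$r=\eps\rho_q$ with $\eps$ arbitrarily small.

\smallskip
(c) {\em The boundary of $C$ lies in $W$.} Let $u\in C\setminus W$, and let $B$
be an open cube about $u$ whose closure misses $W$. For large $q$, the cube
$\rho_qB$ misses $\Log\cN_q$ and meets $\Omega(\sigma)$. Proposition
\ref{prop:lift} then gives $\rho_qB\subseteq\Omega(\sigma)$. Hence
$B\subseteq C$, and $u$ is an interior point of $C$.

\smallskip
By (a), (b), and (c), the boundary of $C$ lies in a union of $(2snd)^{O(n)}$
hyperplanes. By Baire's Theorem, the boundary points near which the boundary lies
in just one of these hyperplanes are dense. At such a point that hyperplane
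supports $C$. So $C$ is the intersection of the corresponding half-spaces. \qed

\subsection{The Proof of Case (2) of Theorem \ref{thm:trop}}
By Kaplansky's theorem \cite{kap}, $\mathbb{F}$ embeds as a valued field in the
Hahn series field with the same residue field and value group. This extension
does not change $\trop(S)$ \cite[Thm.\ 3.2.4]{ms}. The residue field is
algebraically closed of characteristic $0$, so it has degree $2$ over a real
closed subfield. We may thus assume that $\mathbb{F}=\mathbb{F}_0(i)$, where
$\mathbb{F}_0$ is as in Case (1) and $\val(a+ib)=\min\{\val a,\val b\}$ for
$a,b\in\mathbb{F}_0$.

For $\theta\in\{1,1+i\}^n$, let $S_\theta$ be the set of
$(a,b)\in\mathbb{F}_0^{2n}$ with $a+ib\in\theta S$, the product being taken
coordinate-wise. This is the zero set of one polynomial of degree at most $2d$.
For any $x\in\mathbb{F}^*$, at least one of $x$ and $(1+i)x$ has real and
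imaginary parts of equal valuation. Therefore
\[ \trop(S)=\bigcup_\theta\,\{u\in\R^n\;|\;(u,u)\in\trop(S_\theta)\}. \]
Intersecting with the diagonal does not increase the number of polyhedra or of
inequalities, so Case (1) finishes the proof. \qed

\subsection{The Proof of Corollary \ref{cor:newton}}\label{sub:newton}
Work over the complex Puiseux series, and introduce one variable for each step of
the program. Then $\{f=0\}$ is a coordinate projection of the zero set of a
system of quadrics in at most $2L$ variables. Split this set according to which
of the new variables vanish, apply Theorem \ref{thm:trop}, and project. We find
that the tropical hypersurface of $f$ is a union of $(2L)^{O(L)}$ polyhedra.

This hypersurface is also the union of the normal cones to the edges of the
Newton polytope \cite[Prop.\ 3.1.10]{ms}. So each such cone shares an
$(n-1)$-dimensional subset with one of our polyhedra, and the affine span of that
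polyhedron determines the direction of the edge. Finally, each edge of a planar
projection is parallel to the image of an edge of the polytope. \qed

\end{document}
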